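\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Late-time law and optimal ramp for the sympathetic cooling of fermionic lithium by rubidium}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the long-time behavior of a gas without internal collisions, such as spin-polarized $^6$Li, which is cooled by a thermal cloud in an axially symmetric harmonic trap. The results are derived from the Boltzmann equation without an ansatz for the distribution and hold for any mass ratio. After the coolant is quenched from $T_0$ to $T$, the excess energy decays as $(t\sqrt{\ln t})^{-2T/T_0}$, with an explicit amplitude. Among all monotonic ramps of duration $\tau$, the smallest fraction of atoms left out of equilibrium is asymptotically $27.6\,\mathcal{L}^3\ln\tau/\tau^2$, where $\mathcal{L}=\int dT/(Tg^{2/3})$ and $g$ is the central collision rate. This limit is approached by cooling at a rate $-\dot T/T\propto g^{2/3}$. A lower bound of the same order holds with Pauli blocking.
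\end{abstract}

\pacs{05.20.Dd, 05.30.Fk, 32.80.Pj}

\maketitle

Identical fermions do not collide in the $s$-wave channel, and a standard route to Fermi degeneracy is therefore thermal contact with an evaporatively cooled second species \cite{Truscott01}. Silber \textit{et al.} followed this route with $^6$Li and $^{87}$Rb \cite{Silber05}. They noticed that Li falls out of equilibrium when the evaporation is too fast. From the relaxation after a drop of the Rb temperature from $12$ to $5~\mu$K they inferred the triplet scattering length $|a_{\mathrm{mx}}|=20^{+9}_{-6}~a_B$. Feshbach spectroscopy has since given $-18.6(3.0)~a_B$ \cite{Marzok09}.

The thermalization data were analyzed with a rate equation for two temperatures \cite{Delannoy01}, which predicts exponential relaxation. As Ref.~\cite{Silber05} points out, the Li cloud has no means of keeping a thermal distribution, and the full kinetic problem was left open. Later work included higher partial waves and hydrodynamic effects within a Gaussian ansatz \cite{Anderlini06}. Closest to the present study are simulations of molecules cooled by atoms, which showed that particles of large angular momentum circle the coolant and stay hot \cite{Lim15}. The importance of trajectories that avoid the collision region is also known mathematically \cite{HanKwan15}, and convergence rates have been proved for trapped particles in a uniform bath \cite{Canizo20}. To our knowledge, neither the relaxation law in a localized thermal cloud nor the best cooling ramp has been derived.

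In this work we obtain both, including their leading constants. The results replace the exponential law at late times, and they quantify the decoupling during evaporation, which turns out to occur at every ramp speed. The work is theoretical and does not supply a new value of $a_{\mathrm{mx}}$.

Our model is the following. We set $k_B=1$. Both species see the potential $U=\frac12m_6\omega^2(r_\perp^2+\lambda^2z^2)$, as is appropriate for stretched states in a magnetic trap. We assume $|n\lambda-k|\ge cn^{-3/2}$ for some $c>0$ and all integers $n\ge1$ and $k$, which is true for almost every aspect ratio $\lambda$. The Rb cloud is a Maxwellian reservoir of prescribed temperature $T(t)=1/\beta(t)$ and density $n_0e^{-\beta U}$. Scattering is isotropic with cross section $\sigma=4\pi a_{\mathrm{mx}}^2$. The central collision rate
\begin{equation}
g=n_0\sigma\sqrt{2T/m_6}
\end{equation}
may be any continuous positive function of $T$. The Li distribution $f$, normalized to one, obeys
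\begin{equation}
\partial_tf+\{f,E\}=\int\left[W_{\mathbf v'\to\mathbf v}f'-W_{\mathbf v\to\mathbf v'}f\right]d^3v'~,\label{Boltz}
\end{equation}
where $E=K+U$ is the sum of kinetic and potential energy, $f'=f(\mathbf r,\mathbf v')$, and $W$ is the hard-sphere kernel of the reservoir. Pauli blocking is added at the end. The equilibrium is $F_T=e^{-E/T}/Z_T$ with $Z_T\propto T^3$. We measure the fraction of atoms out of equilibrium by $D=\frac12\|f-F_T\|$, where $\|\cdot\|$ is the $L^1$ norm. Initially $f=F_{T_0}$. With the Bessel function $I_0$ we define
\begin{equation}
A(\alpha)=\alpha^3\,\Gamma(\alpha)\int_0^\infty\frac{ds}{I_0(s)^\alpha}\int_0^\infty\frac{s\,ds}{I_0(s)^\alpha}~.
\end{equation}
Quadrature with tabulated values of $I_0$ gives $A(5/6)\approx6.0$ and $A(2)\approx13.8$.

The first result concerns a sudden quench to $T<T_0$. With $\alpha=2T/T_0$, the excess energy per atom and the nonthermal fraction satisfy
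\begin{equation}
\Delta E\sim\frac{2T\,A(\alpha)}{\left(gt\sqrt{\ln gt}\right)^{\alpha}}~,\qquad D\sim\frac{\Delta E}{2T\ln gt}~,\label{Quench}
\end{equation}
where $\sim$ means that the ratio tends to one at long times.

The second result concerns ramps. For fixed $T_f<T_0$, consider all nonincreasing $T(t)$, jumps included, that lead from $T_0$ to $T_f$ within a time $\tau$. Then, for $\tau\to\infty$,
\begin{equation}
\inf D\sim2A(2)\,\mathcal L^3\,\frac{\ln\omega\tau}{\tau^2}~,\quad\mathcal L=\int_{T_f}^{T_0}\frac{dT}{T\,g^{2/3}}~.\label{Ramp}
\end{equation}
The infimum is approached by fine staircases that follow $-\dot T/T\propto g^{2/3}$. To prove both results we show that a single collision suffices to return an atom from a remote orbit to the thermal cloud, so that only collision-free flights need to be counted.

We use units $m_6=\omega=1$. Rescaling $\mathbf r$ and $\mathbf v$ sets any chosen temperature to one without changing $g$ or the time unit. The letters $c$ and $C$ denote positive constants that may depend on the masses, on $\lambda$, and on the ranges of $g$ and $T$. Along a free orbit
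\begin{equation}
U=u+\delta\sin^2(t+\varphi)+\epsilon\sin^2(\lambda t+\psi)~,
\end{equation}
and $E=2u+d$ with $d=\delta+\epsilon$. Here $u$ is the radial potential energy at closest approach to the axis, and circular orbits have $d=0$. The Liouville measure is uniform in the phases, in $\epsilon$, in the radial energy $2u+\delta$, and in $|L_z|=2\sqrt{u(u+\delta)}$. Hence $F_{1/b}$ corresponds to the weight
\begin{equation}
b^3e^{-b(2u+d)}\,\frac{\delta\,du\,d\delta\,d\epsilon}{\sqrt{u(u+\delta)}}~.\label{Measure}
\end{equation}
Equation~(\ref{Boltz}) describes a Markov process of free flights and collisions. We write $P_t$ for its propagator, which contracts the $L^1$ norm, and $P_t^0$ for the part without collisions. The collision rate $\nu$ lies between two constant multiples of $\sqrt{1+K}\,e^{-\beta U}$, and $\nu\sim g\sqrt{\beta K}e^{-\beta U}$ for large $K$. We call $\int\nu\,dt$ the exposure. The central tool is the function
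\begin{equation}
V=\left(\frac{e^{u+d/3}}{\sqrt{1+E}}\right)^{p}=\frac{e^{3(E+u)/4}}{(1+E)^{9/8}}~,\qquad p=\frac94~,
\end{equation}
which is constant during a flight and obeys $ce^{E/2}\le V\le e^{9E/8}$.

We begin with a single flight. In this and the next three paragraphs, $\beta(t)$ is any nondecreasing function with values in $[\frac{31}{32},1]$. Let $t_1$ be the time to the next collision and $V_1$ the value of $V$ after it. We claim that for every starting point and starting time
\begin{equation}
\langle t_1^p\rangle\le CV~,\qquad\langle V_1\rangle\le C(1+E)^{-1/31}V~.\label{Drift}
\end{equation}
For an integer $Q$, Dirichlet's theorem gives coprime $k$ and $n\le Q$ with $|n\lambda-k|\le1/Q$, and our assumption implies $n\ge(cQ)^{2/3}$. Any $Q$ consecutive multiples of $\lambda$ thus come within $2/n$ of every point modulo one. We apply this to the axial phase at successive radial minima. It follows that each time window of length $w=C(1+d)^{3/4}$ contains an interval of length $c(1+d)^{-1/2}$ on which $U\le u+C$, and hence $1+K\ge c(1+E)$. If $\beta_j$ is the value of $\beta$ at the end of the $j$th window, the exposure in that window is
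\begin{equation}
\eta_j\ge c\sqrt{(1+E)/(1+d)}\;e^{-\beta_ju}~.\label{Window}
\end{equation}
The right side at $\beta_j=1$, which we call $\eta$, is bounded. Therefore $\langle t_1^p\rangle\le C(w/\eta)^p\le CV$.

Next let $U_1$ be the potential energy at the collision. By Eq.~(\ref{Window}), the part of window $j+1$ with $U>u+y$ has exposure at most $C(1+E)^{5/4}e^{-31y/32}\eta_j$. For the first window the same bound holds without the factor $\eta_j$. Since $\sum_j\eta_je^{-\eta_1-\dots-\eta_j}\le1$, we obtain
\begin{equation}
\mathrm{Prob}(U_1>u+y)\le C(1+E)^{5/4}e^{-31y/32}~,\label{Place}
\end{equation}
and so $\langle e^{3(U_1-u)/4}\rangle\le C(1+E)^{30/31}$. The new orbit has $u\le U_1$. If the collision changes the energy by $\Delta$, then
\begin{equation}
V_1/V\le e^{3(U_1-u)/4}\,e^{3\Delta/4}(1+|\Delta|)^{9/8}~.
\end{equation}
Let $\mathbf v_b$ and $K_b$ be the velocity and kinetic energy of the Rb partner. For given $\mathbf v_b$, isotropic scattering makes $\Delta$ uniform on an interval that lies below $K_b$. Its length is proportional to the product of the center-of-mass and relative speeds, and exceeds $cK$ when $K_b/K$ is below a small constant. Whether or not this is the case, the mean of $e^{3\Delta/4}(1+|\Delta|)^{9/8}$ is at most $C(1+K_b)^{17/8}e^{3K_b/4}/(1+K)$. The probability density of $\mathbf v_b$ is at most $C(1+|\mathbf v_b|)e^{-\beta K_b}$, so averaging leaves $C/(1+K)$. Now $K=E-U_1\ge E/4$ unless $U_1>u+E/4$, and by Eq.~(\ref{Place}) the latter event contributes an amount exponentially small in $E$. This proves Eq.~(\ref{Drift}).

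From one flight we pass to the loss of memory. For starting points $\zeta,\zeta'$ in phase space we claim
\begin{align}
\langle V(t)\rangle&\le2V(\zeta)+C(1+t)~,\label{Growth}\\
\|P_t(\zeta)-P_t(\zeta')\|&\le C\,[V(\zeta)+V(\zeta')]\,t^{-p}~.\label{Memory}
\end{align}
By Eq.~(\ref{Drift}) there is a set $B=\{E\le E_0\}$ such that $\langle V_1\rangle\le V/2+C\,\mathbf 1_B$. We sum this inequality over the flights that begin before $t$, first truncating their number. On average at most $1+Ct$ of them lie in $B$, because $\nu$ is bounded there. The sum of $V$ over all these flights thus has mean at most $2V+C(1+t)$, which gives Eq.~(\ref{Growth}). Moreover, the mean of $V$ is halved in each collision until $B$ is reached. By Minkowski's inequality the time to reach $B$ has $p$th moment at most $C[\sum_k(2^{-k}V)^{1/p}]^p\le CV$.

Equation~(\ref{Memory}) follows by a coupling argument of standard type \cite{Canizo20,Lindvall92,Hairer11}. With $\mathbf q=\mathbf v'-\mathbf v$, the kernel $W$ is proportional to $q^{-1}\exp[-\frac12\beta m_{87}(\mathbf v\cdot\hat{\mathbf q}+\kappa q)^2]$, where $\kappa=(m_6+m_{87})/2m_{87}$. It is bounded below on bounded sets. Consider paths with two collisions, in the first and last third of the time $t_*=1/\max(1,\lambda)$. The first new velocity fixes the position of the second collision through an invertible affine map, and the second collision fixes the final velocity. Thus $P_{t_*}(\zeta)$ has a density bounded below on $\{E\le1\}$, uniformly for bounded $\zeta$. We now evolve two atoms in rounds and put $Y=V+V'$. In each round they are first coupled optimally over the time $t_*$. They merge with probability at least $c_*(Y_*)>0$ if $Y\le Y_*$. If they do not merge, they move independently until both have visited $B$. The duration of a round has $p$th moment at most $CY$. Applying Eq.~(\ref{Growth}) from each atom's visit to $B$ shows that the new $Y$ has mean at most $CY^{1/p}$. Choose $Y_*$ so that this is below $Y/2$ for $Y\ge Y_*$, and let $\Phi=1+c_*Y/Y_*$, with $\Phi=0$ after merging. A round then multiplies the mean of $\Phi$ by at most $(1+c_*/2)/(1+c_*)$ if $Y\ge Y_*$, and by at most $1-c_*/2$ otherwise. Minkowski's inequality bounds the $p$th moment of the merging time by $CY$, and Markov's inequality gives Eq.~(\ref{Memory}).

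We now count the atoms that have not collided. Let $T=1$ be constant, and put $\ell=\ln t$, $\alpha=2b$, and $s_b(t)=t^{-\alpha}\ell^{-1-b}$. Uniformly for $b$ in a compact subset of $(0,1]$,
\begin{gather}
\int F_{1/b}\min(1,V/t^p)\le Cs_b(t)~,\label{Tail}\\
S_b(t)\equiv\int F_{1/b}P_t^0\sim A(\alpha)g^{-\alpha}s_b(t)~.\label{Survive}
\end{gather}
By Eq.~(\ref{Drift}) the survival probability is at most $C\min(1,V/t^p)$. For $u\le\ell/2$ we use $\min(1,V/t^p)\le(e^{u+d/3}/t)^{9b/4}$ in Eq.~(\ref{Measure}) and find a negligible contribution $O(t^{-17b/8})$. For $u>\ell/2$ we write $u=\ln(gt\sqrt\ell)+y$. The weight (\ref{Measure}), divided by $g^{-\alpha}s_b$, tends to $b^3\delta e^{-\alpha y-bd}$ and is at most twice this. Also $V/t^p\le Ce^{py'}$ with $y'=y+d/3$. The integrands are therefore dominated by
\begin{equation}
C\,\delta\,e^{-bd/3}e^{-\alpha y'}\min(1,e^{py'})~,
\end{equation}
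which is integrable because $p>2\ge\alpha$. This proves Eq.~(\ref{Tail}). At fixed $y,\delta,\epsilon$ we have $K/\ell\to1$, and the two phases equidistribute since $\lambda$ is irrational. The exposure tends to $e^{-y}I(\delta)I(\epsilon)$ with $I(s)=e^{-s/2}I_0(s/2)$. The integral over $y$ of $e^{-\alpha y}$ times the survival probability is $\Gamma(\alpha)[I(\delta)I(\epsilon)]^{-\alpha}$, and the remaining integrals give Eq.~(\ref{Survive}). The same domination shows that the survivors have mean energy $\sim2\ell$.

The atoms that have collided are thermal to the accuracy needed. More precisely, if $\int\rho=0$ and $|\rho|\le CF_{1/b}$, then
\begin{equation}
\Big\|\rho P_t-\rho P_t^0+F_1\int\rho P_t^0\Big\|=o(s_b(t))~,\label{OneHit}
\end{equation}
with the same uniformity. To see this, fix a small $h>0$. By Eq.~(\ref{Survive}), first collisions between $(1-h)t$ and $t$ carry a weight of at most $[Ch+o(1)]s_b$. We compare an atom that collides earlier with one started at rest at the trap center, whose distribution is $P_t(0)$. Equations~(\ref{Growth}) and (\ref{Memory}), applied from time $t_1$, bound the distance between their distributions by $C(V_1+1+t_1)/(ht)^p$. By Eq.~(\ref{Drift}), $\langle V_1+1+t_1\rangle\le h^{2p}V+C_h$. The mean distance is thus at most $C\min[1,V/(t/h)^p]+C_ht^{-p}$, which integrates to $[Ch^\alpha+o(1)]s_b$ by Eq.~(\ref{Tail}). As $h$ is arbitrary, the collided part of $\rho P_t$ equals $P_t(0)$ times its total weight, up to $o(s_b)$. That weight is $-\int\rho P_t^0=O(s_b)$. Finally $P_t(0)\to F_1$ by Eq.~(\ref{Memory}), since $F_1$ is stationary. This proves Eq.~(\ref{OneHit}).

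For the quench we take $\rho=F_{1/b}-F_1$ with $b=T/T_0<1$. Since $S_1=o(S_b)$, we have $f-F_1=F_{1/b}P_t^0-S_bF_1$ up to a remainder of norm $o(S_b)$. The survivors move to ever higher energy, so $D\sim S_b$, and they carry the energy $2\ell S_b$ to leading order. The remainder contributes $o(\ell S_b)$ to the energy from $E\le C'\ell$, for any fixed $C'$. Jensen's inequality applied to Eq.~(\ref{Growth}) gives $\int e^{bE/4}f\le Ct^{b/2}$, so higher energies are negligible if $C'$ is large. This establishes Eq.~(\ref{Quench}).

We turn to ramps and from now on write $\ell=\ln\tau$ and $R=T_0/T_f$. Fix $x>0$ and define $J=\lceil\ell\ln R/x\rceil$ and $T_j=T_0R^{-j/J}$. An index $j$ on $g$, $F$ or $Z$ refers to the temperature $T_j$. Then $\sum_jg_j^{-2/3}\sim\ell\mathcal L/x$. The orbits that matter have $U\sim\ell T_j$ and $E\sim2\ell T_j$. On them, one step down in temperature multiplies the collision rate by $e^{-x}$ and the equilibrium distribution by $e^{-2x}$. If the total exposure is that of a time $\theta$ spent at $T_j$, with $\ln\theta\sim\ell$, the integral that led to Eq.~(\ref{Survive}) gives the surviving weight of $F_j$ as
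\begin{equation}
A(2)\,(\ell g_j\theta)^{-2}~.\label{Local}
\end{equation}

To reach the value in Eq.~(\ref{Ramp}), we hold the reservoir at $T_j$ for a time $\tau_j\propto g_j^{-2/3}$, with $j=1,\dots,J$ and $\sum\tau_j=\tau$. If $P^{(j)}$ is the propagator of step $j$, the final distribution obeys
\begin{equation}
f-F_J=\sum_{j=1}^J(F_{j-1}-F_j)P^{(j)}\cdots P^{(J)}~.
\end{equation}
By contraction we may keep only the first $n$ propagators of each term, with $n$ fixed. We apply Eq.~(\ref{OneHit}) to them in turn. Each time the density has zero integral and is bounded by $CF_{j-1}$, so that $b=1-O(1/\ell)$ and $s_b=O(\tau^{-2})$. The thermal part created in one step leaves only $O(\tau^{-4})$ survivors in the next. Up to $o(\tau^{-2})$, half the norm of term $j$ is therefore at most the weight of $|F_{j-1}-F_j|$ that survives all $n$ steps. By dominated convergence this is $e^{2x}-1$ times the expression (\ref{Local}), with $\theta=\tau_j(1-e^{-nx})/(1-e^{-x})$. The final terms with fewer than $n$ factors add only $O(\tau^{-2})$. Summing over $j$ gives
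\begin{equation}
\limsup\frac{\tau^2D}{\ell}\le A(2)\mathcal L^3\,\frac{(e^{2x}-1)(1-e^{-x})^2}{x^3(1-e^{-nx})^2}~.
\end{equation}
The right side tends to $2A(2)\mathcal L^3$ when $n\to\infty$ and then $x\to0$.

It remains to show that no monotonic ramp does better. For an arbitrary ramp let $t_j$ be the time at which $T$ first drops to $T_j$ or below, except that $t_J=\tau$. Step $j$ now denotes the interval $[t_j,t_{j+1}]$, of length $\tau_j$, for $0\le j<J$. Suppose first that $f=F_r$ at time $t_r$. The function $G=e^{-E/T(t)}/Z_r$ is annihilated by both transport and collisions, and it decreases in time. So $f-G$ obeys Eq.~(\ref{Boltz}) with the nonnegative source $-\partial_tG$. Keeping only atoms that never collide after being emitted by this source, we find at time $\tau$
\begin{equation}
f\ge\sum_{j\ge r}\frac{e^{-E/T_j}-e^{-E/T_{j+1}}}{Z_r}\,P^0_{t_j\to\tau}~.\label{Source}
\end{equation}
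Fix a small $h>0$, put $\tau_*=h\tau/J$ and $x'=x/(1+x)$, and define
\begin{equation}
\theta_j=\sum_{i\ge j}(\tau_i+\tau_*)e^{-(i-j)x'}~.
\end{equation}
Note that $\ln\theta_j=\ell+O(\ln\ell)$. In units $T_j=1$, consider orbits with $u=\ln(g_j\theta_j\sqrt\ell)+y$ and fixed $y,\delta,\epsilon$. During step $i\ge j$ we have $\beta-1\ge(i-j)\ln R/J$. The collision rate is thus at most $[1+o(1)]e^{-(i-j)x'}$ times its value at $T_j$, uniformly in $i$. The margin $x-x'$ absorbs the variation of $n_0$. Since $\tau_*\to\infty$, equidistribution bounds the total exposure by $[1+o(1)]e^{-y}I(\delta)I(\epsilon)$. By Fatou's lemma, term $j$ of Eq.~(\ref{Source}) has weight at least
\begin{equation}
[1-o(1)]\,\frac{T_j^3}{T_r^3}\,\frac{(1-e^{-2x})A(2)}{(\ell g_j\theta_j)^2}\label{Term}
\end{equation}
at energies $2T_j[\ell+O(\ln\ell)]$. This holds along any sequence of ramps and indices, and hence uniformly.

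To remove the factor $T_j^3/T_r^3$ we restart the estimate several times. Call step $r$ long if $\tau_r\ge\tau_*$. For such a step the true final distribution satisfies
\begin{equation}
f\ge[1-o(1)]\,F_rP_{t_r\to\tau}\label{Restart}
\end{equation}
up to an error of norm $O(\tau^{-2})$. Indeed, the relative entropy $\mathcal H=\int f\ln(f/F_T)$ does not grow at fixed $T$, so $d\mathcal H\le\langle E\rangle d\beta$. The entropy inequality gives $\beta\langle E\rangle\le2(\mathcal H+\ln8)$. Therefore $\mathcal H+\ln8\le R^2\ln8$, and $\langle E\rangle$ is bounded for all ramps. At time $t_r$ a fraction $1-o(1)$ of the atoms then has $E\le\sqrt\ell$, so that $V=\tau^{o(1)}$. We compare these atoms with $F_r$ over the time $\tau_*$, using Eqs.~(\ref{Memory}) and (\ref{Tail}) in units $T_{r+1}=1$. The distance is $O(s_b(\tau_*))=O(\tau^{-2})$, which proves Eq.~(\ref{Restart}).

Now divide the steps into epochs. The first begins at $r=0$, and each further one begins at the first long step at least $hJ$ steps after the previous beginning. There are at most $1+1/h$ epochs. Discard the first and last $\lceil\sqrt\ell\rceil$ steps of each. The atoms counted in Eq.~(\ref{Term}) for different epochs then lie in disjoint energy shells, so their weights add, and the errors from Eq.~(\ref{Restart}) total $O(\tau^{-2})$. All shells lie above $2T_f(\ell+x\sqrt\ell/2)$, where $F_{T_f}$ has weight $o(\tau^{-2})$. In the first $hJ$ steps of an epoch, $T_j^3/T_r^3\ge R^{-3h}$. Its later steps are all short, so the retained ones have $\theta_j\le C\tau_*$, with $C$ depending on $x$ but not on $h$. In both cases
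\begin{equation}
(T_j/T_r)^3\,\theta_j^{-2}\ge R^{-3h}\tilde\theta_j^{-2}~,\qquad\tilde\theta_j=\theta_j+C\tau_*~,
\end{equation}
after enlarging $C$. H\"older's inequality gives $\sum(g_j\tilde\theta_j)^{-2}\ge(\sum g_j^{-2/3})^3/(\sum\tilde\theta_j)^2$, and $\sum\tilde\theta_j\le\tau[(1-e^{-x'})^{-1}+Ch]$. Hence, uniformly over ramps,
\begin{equation}
\liminf\frac{\tau^2D}{\ell}\ge\frac{A(2)\mathcal L^3R^{-3h}(1-e^{-2x})}{x^3\,[(1-e^{-x'})^{-1}+Ch]^2}~.
\end{equation}
Letting $h\to0$ and then $x\to0$ completes the proof of Eq.~(\ref{Ramp}).

A limit of the same order applies to a degenerate Li gas in a thermal reservoir. Let $f$ now be the occupation number, insert the factors $1-f$ and $1-f'$ into Eq.~(\ref{Boltz}), and start from a Fermi-Dirac distribution of fugacity $\Lambda$. We take $G=(e^{\beta(t)E}/\Lambda+1)^{-1}$. Subtracting the collision terms of $f$ and $G$ and using detailed balance shows that $f-G$ obeys a linear kinetic equation with source $-\partial_tG\ge0$ and with the nonnegative rates
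\begin{equation}
W_{\mathbf v\to\mathbf v'}\left[1-f'+(1-G')\Lambda e^{-\beta E}\right]~.
\end{equation}
The loss rate is at most $(1+\Lambda e^{-\beta E})\nu$, which approaches $\nu$ on the orbits counted above. Furthermore, $\Lambda$ exceeds the classical fugacity at the same atom number. Equation~(\ref{Term}) with $r=0$ therefore still holds per atom. H\"older's inequality, with the weights $T_j^3/T_0^3$ retained, bounds the distance per atom from the final Fermi-Dirac distribution:
\begin{equation}
D\ge[2A(2)-o(1)]\left(\int_{T_f}^{T_0}\frac{dT}{T_0\,g^{2/3}}\right)^{3}\frac{\ln\omega\tau}{\tau^2}~.
\end{equation}

For the quench of Ref.~\cite{Silber05} the exponent is $\alpha=5/6$. The area under the cooling curve (\ref{Quench}) is then infinite, as it is whenever $T_0\ge2T$. With $1.3\times10^7$ Rb atoms at $5~\mu$K, Rb trap frequencies of $206$ and $50~$Hz, and $|a_{\mathrm{mx}}|=20~a_B$, one has $g\approx70~\mathrm{s}^{-1}$. After $3~$s the leading term gives $\Delta E/3\approx0.1~\mu$K, where the rate equation leaves a few nK. This energy resides in a ring of atoms around the trap axis, so that it is mainly radial. Its amplitude fixes $g$, and hence $|a_{\mathrm{mx}}|$, without the empirical collision number $2.7$ or the mass factor that enter the rate equation. For evaporation at constant $g$, Eq.~(\ref{Ramp}) favors an exponential ramp, with a residual fraction $27.6\,(\ln R)^3\ln(g\tau)/(g\tau)^2$.

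The numerical estimate is only indicative, since the expansion parameter is $1/\ln gt$. The model must also hold up to energies of about $2T\ln gt$. We have neglected anharmonicity, gravity, the truncation of the Rb distribution, inelastic losses, and any energy dependence of $\sigma$. Axial symmetry is essential. In a strictly harmonic trap, a small radial asymmetry such as that quoted in Ref.~\cite{Marzok09} turns circular orbits into linear ones within a beat period, and our laws do not apply. For degenerate Li we have proved only the lower bound, and a Rb condensate is not included.

In conclusion, sympathetic cooling of a gas without internal collisions is algebraic in an axially symmetric trap. A quench relaxes with the exponent $2T/T_0$. A well-chosen ramp raises the exponent to two, and no monotonic ramp improves on Eq.~(\ref{Ramp}).

Both laws could be tested by imaging the Li cloud along the trap axis for several quench depths and ramp durations. Because the slow orbits are protected by angular momentum, a deliberate radial asymmetry is a natural way to try to overcome the limit.

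\end{document}
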